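\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{dd^c}
\newcommand{\db}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mB}{\mathcal B}
\newcommand{\mG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Strong convergence of Berman's explicit metrics]{Strong convergence of Berman's explicit approximations of K\"ahler--Einstein metrics}
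\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold with ample canonical bundle. Integrating the power $2/k$ of the Vandermonde determinant of $H^0(X,K_X^k)$ in all variables but one gives an explicit volume form. Berman proved that its curvature $\omega_k$ tends to the K\"ahler--Einstein metric in the weak sense of currents. We prove that the metric tensors themselves converge in the $L^1$ norm, and that the measures $\omega_k^n$ converge in total variation. The same holds for Berman's formula for Calabi--Yau metrics, and for twisted K\"ahler--Einstein metrics on any polarized manifold. The proof also gives an error term for the partition functions and an almost optimal speed of equidistribution for the associated random points.
\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020:} 32Q20 (32U05, 60G55).

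\medskip\noindent
{\bf Keywords:} K\"ahler--Einstein metric, Calabi--Yau equation, Vandermonde determinant, random point process, plurisubharmonic function.

\tableofcontents

\noindent{\bf Notation.}
$X$ is a connected projective manifold of dimension $n\geq2$ and $L$ is an ample line bundle on $X$. We put $\ddc:=\sqrt{-1}\,\partial\db$. A metric on $L$ with local weight $\phi=-\log\|e\|^2$ has curvature $\ddc\phi$. For a basis $s_1,\dots,s_N$ of $H^0(X,L^k)$, define
$$D(x_1,\dots,x_N):=\det\big(s_i(x_j)\big).$$
The integer $k$ is always large, and $N$ is comparable to $k^n$.

In Sections \ref{s:tools} and \ref{s:conv}, $L$ carries a smooth metric $\|\cdot\|$ whose curvature $\omega$ is K\"ahler, $\mu$ is the probability measure proportional to $\omega^n$, and the basis is orthonormal in $L^2(\mu)$. We then set
$$H:=\frac1k\log\|D\|^2,\qquad
\eps:=\begin{cases}k^{-1}\log k&\text{if } n=2,\\ k^{-1}(\log k)^{1/n}&\text{if } n\geq3.\end{cases}$$
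A function $v$ on $X$ is $\omega$-p.s.h.\ if it is quasi-plurisubharmonic and $\omega+\ddc v\geq0$. The product form on $X^M$ is also denoted by $\omega$. Thus $H$ is $\omega$-p.s.h.\ on $X^N$.

Write $\omega=\sqrt{-1}\sum g_{a\bar b}\,dz_a\wedge d\bar z_b$ and $\Delta:=\sum g^{a\bar b}\partial_a\partial_{\bar b}$. For $u$ real, $\nabla u:=\sum g^{a\bar b}u_{\bar b}\,\partial_a$ is a vector field of type $(1,0)$. Vector fields act on functions as derivations, so $\int(\nabla u)f\,d\mu=-\int f\Delta u\,d\mu$. For a $(1,1)$-current $T=\sqrt{-1}\sum T_{a\bar b}\,dz_a\wedge d\bar z_b$, put $T(\xi,\eta):=\sum T_{a\bar b}\,\xi^a\overline{\eta^b}$. Measures are identified with generalized functions by means of $\mu$. The total variation of a current with measure coefficients is denoted by $\|\cdot\|_1$. For functions and forms, this is the $L^1(\mu)$ norm.

\medskip\noindent{\bf Some remarks.}
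The constants in $\lesssim$ and $O(\cdot)$ never depend on $k$, nor on the parameter $\beta$ below as long as it stays bounded. We will use the following classical facts.

\smallskip
(F1) If $v$ is $\omega$-p.s.h.\ on $X$ and $\sup v=0$, then $\|v\|_1+\|\nabla v\|_1+\|\ddc v\|_1\lesssim1$, see \cite{GZ}.

\smallskip
(F2) Let $K_t$ be the kernel of $P_t:=e^{t\Delta}$ with respect to $\mu$. For $0<t\leq1$, we have $K_t+\sqrt t\,|\nabla K_t|\lesssim t^{-n}e^{-c\dist^2/t}$ and $K_t\gtrsim t^{-n}e^{-c'\dist^2/t}$ with constants $c,c'>0$, see \cite{LY}.

\smallskip
(F3) Let $u$ be smooth and $\tau\in\mathbb R$ small. Endow $L$ with the metric $\|\cdot\|^2e^{-\tau u}$. Let $\mu_{k,\tau}$ be the Bergman measure: its density with respect to $\mu$ is the mean of the squared norms of the elements of an $L^2(\mu)$-orthonormal basis of $H^0(X,L^k)$. This density equals $(\omega+\tau\ddc u)^n/\omega^n+O(1/k)$, uniformly on $X$ and in $\tau$, see \cite{Tian,Ze} and \cite[Thm.~4.1.1]{MM}.

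\section{Introduction}

Assume that the canonical bundle $K_X$ is ample. By the theorem of Aubin and Yau \cite{Au,Yau}, there is a unique K\"ahler form $\omega_{KE}$ with $\operatorname{Ric}\omega_{KE}=-\omega_{KE}$. It is very rarely known in closed form.

Berman found a sequence of explicit approximations. Take $L=K_X$. Then $|D|^{2/k}$ is a measure on $X^N$, and
\begin{equation}\label{e:omegak}
\omega_k:=\ddc\log\int_{X^{N-1}}|D(\,\cdot\,,x_2,\dots,x_N)|^{2/k}
\end{equation}
is positive and does not depend on the basis. From a large deviation principle, he deduced that $\omega_k\to\omega_{KE}$ in the weak topology of currents \cite{B1}, see also \cite{B2,B3}.

This leaves open whether \eqref{e:omegak} approximates $\omega_{KE}$ as a metric. A weakly convergent sequence of K\"ahler forms may oscillate, or concentrate near a union of hypersurfaces, so that its values stay far from those of the limit at almost every point. Its volume forms need not tend to the volume form of the limit. We show that none of this happens.

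\begin{theorem}\label{t:KE}
If $K_X$ is ample, then
$$\|\omega_k-\omega_{KE}\|_1\to0\quad\text{and}\quad\|\omega_k^n-\omega_{KE}^n\|_1\to0\quad\text{as } k\to\infty.$$
\end{theorem}

The natural setting for this result also contains the Ricci-flat case. Let $L$ be any ample line bundle, with a smooth metric $\|\cdot\|_0$ of curvature $\theta_0$. Let $\mu_0$ be a smooth positive volume form of mass $1$, and let $\beta\geq0$. By \cite{Au,Yau}, there is a unique K\"ahler form $\omega_\beta=\theta_0+\ddc\varphi_\beta$ such that
\begin{equation}\label{e:MA}
\omega_\beta^n=\Big(\int_X\theta_0^n\Big)e^{\beta\varphi_\beta}\mu_0 .
\end{equation}

\begin{definition}[Berman]\rm
The {\it explicit metric of order $k$} is $\omega_{k,\beta}:=\theta_0+\ddc\varphi_{k,\beta}$, where
\begin{align*}
\varphi_{k,\beta}(x)&:=\frac1\beta\log\int_{X^{N-1}}\|D(x,y)\|_0^{2\beta/k}\,d\mu_0^{\otimes(N-1)}(y)\quad\text{for }\beta>0,\\
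\varphi_{k,0}(x)&:=\frac1k\int_{X^{N-1}}\log\|D(x,y)\|_0^2\,d\mu_0^{\otimes(N-1)}(y).
\end{align*}
The {\it Gibbs measure} $\PP_{k,\beta}$ is the probability measure on $X^N$ proportional to $\|D\|_0^{2\beta/k}\mu_0^{\otimes N}$.
\end{definition}

Up to the factor $2\pi/k$, the current $\omega_{k,0}$ is the mean of the divisor in $|L^k|$ passing through $N-1$ independent points of law $\mu_0$. Our main result is the following.

\begin{theorem}\label{t:main}
For every $\beta\geq0$, we have
$$\|\omega_{k,\beta}-\omega_\beta\|_1\to0\quad\text{and}\quad\|\omega_{k,\beta}^n-\omega_\beta^n\|_1\to0\quad\text{as }k\to\infty.$$
\end{theorem}

Theorem \ref{t:KE} is the case where $L=K_X$, $\beta=1$ and $\|\cdot\|_0$ is induced by $\mu_0$. For $\beta=0$ we obtain the next statement.

\begin{corollary}\label{c:CY}
Assume that $X$ has a nowhere vanishing holomorphic $n$-form $\Omega$, and let $\mu_0$ be proportional to $\Omega\wedge\overline\Omega$. Then $\omega_{k,0}$ converges in the norm $\|\cdot\|_1$ to the Ricci-flat K\"ahler metric in $2\pi c_1(L)$.
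\end{corollary}

One ingredient is an estimate of the partition function with error $O(\eps)$, see Corollary \ref{c:Z}. It gives a quantitative form of Berman's equidistribution theorem.

\begin{theorem}\label{t:speed}
Let $\beta>0$ and $\mu_\beta:=e^{\beta\varphi_\beta}\mu_0$. The entropy of $\PP_{k,\beta}$ relative to $\mu_\beta^{\otimes N}$ is $O(N\eps)$. Moreover, if $\dist_1$ is the Kantorovich--Wasserstein distance, then
$$k^{-1/2}\lesssim\int\dist_1\Big(\frac1N\sum_{j=1}^N\delta_{x_j},\mu_\beta\Big)\,d\PP_{k,\beta}\lesssim\eps^{1/2}.$$
\end{theorem}

The closest earlier results are Berman's. For $\beta>0$, the weak convergence of the metrics and the convergence of the empirical measures come from \cite{B1,B2}, without a speed. The case $\beta=0$ is discussed among the open problems of \cite[Sect.~6]{B1}, and in \cite[Sect.~3]{B4} the weak convergence of $\omega_{k,0}$ is derived from a hypothesis on the zeros of partition functions. We know of no earlier convergence result for these metrics, in dimension $n\geq2$, in a norm which controls the complex Hessians of the potentials. Bergman metrics \cite{Tian,Ze} and Donaldson's balanced metrics \cite{Do} do converge smoothly. However, the former are built from the metric to be approximated, and the latter solve a nonlinear fixed point equation.

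\smallskip

No elliptic equation is available for $\varphi_{k,\beta}$, so we treat three ranges of scales by three arguments. At large scales, we compare independent points with a determinantal process by replacing one point at a time. At the distance $k^{-1/2}$ between neighbouring points, we use the plurisubharmonicity of $H$ in all variables jointly. It gives a positive Hermitian form on vector fields. The first step shows that this form almost vanishes on gradient fields, after a small perturbation of the measure, and the Cauchy--Schwarz inequality then excludes oscillations. At smaller scales, the only danger is a fixed component of the random divisor. An antisymmetric function vanishes to high order on the diagonal, and this forces the moving components to carry almost all the mass.

Section \ref{s:tools} contains the first and third arguments. Section \ref{s:conv} contains the second one and the proofs of the theorems.

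\section{Determinants, mean energy and antisymmetric functions}\label{s:tools}

\subsection{Concavity properties of the determinant}

The first assertion below is a consequence of a theorem of Anari, Liu, Oveis Gharan and Vinzant. The second is the classical negativity of the logarithmic kernel on the Riemann sphere.

\begin{lemma}\label{l:concave}
\begin{enumerate}
\item[a)] For $0<\gamma\leq1$, the function $\nu\mapsto\log\int\|D\|^{2\gamma}d\nu^{\otimes N}$ is concave on probability measures.
\item[b)] Let $\sigma$ be a smooth real measure on $X$ with $\sigma(X)=0$. Then for almost every $y\in X^{N-2}$, we have $\iint H(x,x',y)\,d\sigma(x)\,d\sigma(x')\leq0$.
\end{enumerate}
\end{lemma}

\proof
a) Since $\|D\|^{2\gamma}$ is continuous, it suffices to consider measures $\nu=\sum t_j\delta_{y_j}$ on a fixed finite set. The integral is then $N!\sum_{|I|=N}\|D(y_I)\|^{2\gamma}t^I$. For $\gamma=1$, the sum equals $\det(\sum t_jv_jv_j^*)$, where $v_j\in\C^N$ is the evaluation vector at $y_j$. This polynomial is zero or real stable. In the latter case it is strongly log-concave, that is, it is log-concave together with all its partial derivatives. By \cite[Thm.~1.7]{ALOV}, a homogeneous multiaffine strongly log-concave polynomial keeps this property when its coefficients are raised to a power $\gamma\in[0,1]$. This is stated there at the point $(1,\dots,1)$, and rescaling the $v_j$ gives it on the whole positive orthant.

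b) For generic $y$, we have $D(x,x',y)=a(x)b(x')-b(x)a(x')$, where $a,b$ is a basis of the space of sections vanishing at $y$. Put $U:=\log(\|a\|^2+\|b\|^2)$, and let $e(x)\in\C^2$ be a unit vector proportional to $(a(x),b(x))$. Then
$$kH(x,x',y)=U(x)+U(x')-\sum_{m\geq1}\frac1m|\langle e(x),e(x')\rangle|^{2m}.$$
The first two terms integrate to $0$, and each kernel in the sum is positive semidefinite.
\endproof

Plurisubharmonicity gives a bound in the opposite direction.

\begin{lemma}\label{l:levi0}
Let $F$ be a symmetric $\omega$-p.s.h.\ function on $X^M$ with $M\geq2$, and let $\nu$ be a smooth positive probability measure. Let $\xi$ be a smooth $(1,0)$-vector field and define $\sigma$ by $\int v\,d\sigma=\int\xi v\,d\nu$. If $f(x):=\int F(x,\cdot)\,d\nu^{\otimes(M-1)}$, then
$$-(M-1)\int F\,d\big(\sigma\otimes\overline\sigma\otimes\nu^{\otimes(M-2)}\big)\leq\int(\omega+\ddc f)(\xi,\xi)\,d\nu .$$
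\end{lemma}

\proof
Evaluate the positive current $\omega+\ddc F$ on the vector field $(\xi(x_1),\dots,\xi(x_M))$ and integrate against $\nu^{\otimes M}$. Each of the $M$ diagonal blocks gives the integral on the right. Each of the $M(M-1)$ other blocks gives the integral on the left.
\endproof

\subsection{Mean energy of independent points}

We have $\int\|D\|^2d\mu^{\otimes N}=N!$, so Jensen's inequality gives $\int H\,d\mu^{\otimes N}\leq k^{-1}\log N!$. This subsection is devoted to the reverse estimate.

\begin{theorem}\label{t:energy}
We have $\displaystyle\int H\,d\mu^{\otimes N}\geq\frac1k\log N!-O(N\eps)$.
\end{theorem}

Let $x=(x_1,\dots,x_N)$ be random, with law $\|D\|^2\mu^{\otimes N}/N!$. This law is symmetric. Its entropy relative to $\mu^{\otimes N}$ is non-negative, which means that
\begin{equation}\label{e:start}
\E H(x)\geq k^{-1}\log N!.
\end{equation}
Fix a large constant $A_0$. For $1\leq M\leq N$, define
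$$t_M:=\min\Big\{1,\Big(\frac{A_0\log N}M\Big)^{1/n}\Big\},\qquad\nu_{M,j}:=K_{t_M}(x_j,\cdot)\mu,\qquad\nu_M=g_M\mu:=\frac1M\sum_{j\leq M}\nu_{M,j}.$$
Since $n\geq2$, we have $\sum_Mt_M\lesssim N\eps$. We also use the kernel $G_t:=\int_t^\infty(K_\tau-1)\,d\tau$. It has mean zero in each variable and $-\Delta G_t=K_t-1$. By (F2) and the spectral gap of $\Delta$, for $t\leq1$,
\begin{equation}\label{e:green}
|G_t|\lesssim(\sqrt t+\dist)^{2-2n}\qquad\text{and}\qquad|\nabla G_t|\lesssim(\sqrt t+\dist)^{1-2n}.
\end{equation}
Put $\overline G:=N^{-1}\sum_jG_{t_N}(x_j,\cdot)$.

\begin{lemma}\label{l:conc}
If $A_0$ is large enough, there is a constant $c>1$ such that each event $\mG_M:=\{c^{-1}\leq g_M\leq c\text{ on }X\}$ has probability at least $1-N^{-4}$. Moreover, $\E\|\overline G\|_\infty\lesssim\eps$.
\end{lemma}

\proof
Let $v>0$ be continuous and let $T_v$ be the positive matrix $(\int v\langle s_i,s_j\rangle d\mu)$. Expanding the determinants gives $\E\prod_j(1+\tau v(x_j))=\det(\mathrm{Id}+\tau T_v)$. Compare the coefficients of $\tau^M$ and apply Maclaurin's inequality to the eigenvalues of $T_v$. We get
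$$\E\prod_{j\leq M}v(x_j)\leq\Big(\frac{\operatorname{tr}T_v}N\Big)^M=\Big(\int v\,d\mu_{k,0}\Big)^M.$$
So the inequalities of Chernoff and Bernstein hold for sums over $x_1,\dots,x_M$, just as for independent points of law $\mu_{k,0}=(1+O(1/k))\mu$.

If $t_M=1$, the event $\mG_M$ always holds, by (F2). Otherwise, since $0\leq K_{t_M}\lesssim t_M^{-n}$, Chernoff's inequality shows that for each $y$ we have $g_M(y)\in[1/8,8]$ outside an event of probability $2e^{-c'Mt_M^n}=2N^{-c'A_0}$. The Lipschitz constant of $g_M$ is $O(N^2)$. A union bound over a net of mesh $N^{-3}$ gives the first assertion.

Let $t:=t_N$. By \eqref{e:green}, the function $G_t(\cdot,y)$ is $O(t^{1-n})$ and its integral against $\mu_{k,0}$ is $O(1/k)$. Its squared $L^2$ norm is $O(b)$, where $b:=t^{2-n}$ for $n\geq3$ and $b:=\log k$ for $n=2$. Bernstein's inequality and the same net give
$$\E\|\overline G\|_\infty\lesssim\frac1k+\Big(\frac{b\log N}N\Big)^{1/2}+\frac{t^{1-n}\log N}N\lesssim\eps.$$
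This is the second assertion.
\endproof

\noindent{\bf End of the proof of Theorem \ref{t:energy}.}
We interpolate by means of
$$W_M:=\int H\,d\big(\nu_M^{\otimes M}\otimes\nu_{M+1,M+1}\otimes\dots\otimes\nu_{N,N}\big).$$
All the factors have densities $O(N)$. Replacing them by $\mu$ one at a time and using (F1), we see that $W_M=\int H\,d\mu^{\otimes N}+O(N^2)$. So the complements of the events $\mG_M$ will contribute only $O(1/N)$ in total.

\smallskip\noindent{\it The two ends.}
An $\omega$-p.s.h.\ function $v$ satisfies $\Delta v\geq-n$, hence $P_tv\geq v-nt$. Applying this in each variable gives
\begin{equation}\label{e:W1}
W_1\geq H(x)-n\sum_Mt_M.
\end{equation}
Next, move $\nu$ along the segment from $\mu$ to $\nu_N$. The derivative of $\int H\,d\nu^{\otimes N}$ has the form $N\int f\,(g_N-1)\,d\mu=-N\int\overline G\,\Delta f\,d\mu$, where $f$ is $\omega$-p.s.h. By (F1) and Lemma \ref{l:conc},
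\begin{equation}\label{e:WN}
\E W_N\leq\int H\,d\mu^{\otimes N}+O(N\eps).
\end{equation}

\smallskip\noindent{\bf Claim.} For $2\leq M\leq N$, we have $\E\big[(W_{M-1}-W_M)\ind_{\mG_M}\big]\lesssim M(t_{M-1}-t_M)+t_M$.

\smallskip
Let $F$ be the symmetric $\omega$-p.s.h.\ function on $X^M$ obtained by integrating $H$ against the $\nu_{j,j}$ with $j>M$. We write $F(\cdot,\dots,\cdot)$ for the associated multilinear form on measures, with exponents for repeated arguments. Put
$$\nu':=\frac1{M-1}\sum_{j<M}\nu_{M,j}\qquad\text{and}\qquad W':=F\big(\nu_{M,M},(\nu')^{M-1}\big).$$
Then $\nu_{M-1}=P_{t_{M-1}-t_M}\nu'$. The derivative in $\tau$ of $F(\nu_{M,M},(P_\tau\nu')^{M-1})$ has the form $(M-1)\int\Delta f\,d(P_\tau\nu')$, where $f$ is $\omega$-p.s.h. On $\mG_M$ we have $P_\tau\nu'\leq2c\mu$. Therefore
$$W_{M-1}-W'\lesssim M(t_{M-1}-t_M)\quad\text{on }\mG_M.$$

Now condition on $x_{M+1},\dots,x_N$ and on the unordered set $\{x_1,\dots,x_M\}$. This determines $F$, the measure $\nu:=\nu_M$, and whether $\mG_M$ holds. Assume that it does. For $j\leq M$ and $0\leq s\leq1$, define
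$$\sigma_j:=\nu_{M,j}-\nu,\qquad\alpha_{j,s}:=\nu-\frac{s\sigma_j}{M-1},\qquad J_j(s):=F\big(\nu+s\sigma_j,\alpha_{j,s}^{M-1}\big).$$
We have $J_j(0)=W_M$, and $J_j'(0)=0$ because $F$ is symmetric. By the symmetry of the law of $x$, the conditional expectation of $W'$ is the mean of the $J_j(1)$. Moreover,
$$J_j''(s)=-2F\big(\sigma_j,\sigma_j,\alpha_{j,s}^{M-2}\big)+\frac{M-2}{M-1}F\big(\sigma_j,\sigma_j,\nu+s\sigma_j,\alpha_{j,s}^{M-3}\big),$$
where the last term is absent if $M=2$. Note that $\nu+s\sigma_j\geq0$ and $0\leq\alpha_{j,s}\leq\frac M{M-1}\nu$. By Lemma \ref{l:concave}\,b), the last term is non-positive, and the first one increases with the measure $\alpha_{j,s}$. Since $(\frac M{M-1})^{M-2}\leq3$, we get
\begin{equation}\label{e:step}
J_j(1)-J_j(0)\leq-3F\big(\sigma_j,\sigma_j,\nu^{M-2}\big).
\end{equation}

Let $\zeta_j:=\nabla G_{t_M}(x_j,\cdot)$ and let $\zeta$ be the mean of $\zeta_1,\dots,\zeta_M$. The field $\xi_j:=(\zeta_j-\zeta)/g_M$ satisfies $\int\xi_jv\,d\nu=\int v\,d\sigma_j$. Since $g_M\leq c$, the lower bound in (F2) shows that every ball of radius $\sqrt{t_M}$ contains $O(Mt_M^n)$ of the points $x_1,\dots,x_M$. Hence, by \eqref{e:green}, at every point $y$,
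$$\frac1M\sum_{j\leq M}|\xi_j(y)|^2\lesssim\int_X\big(\sqrt{t_M}+\dist(y,\cdot)\big)^{2-4n}d\mu\lesssim t_M^{1-n}.$$
Apply Lemma \ref{l:levi0} to each $\xi_j$. The positive current $\omega+\ddc f$ in that lemma does not depend on $j$ and has fixed mass. So the mean over $j$ of the right side of \eqref{e:step} is $O(t_M^{1-n}/M)$. This is $O(t_M)$, as $Mt_M^n\geq1$. The claim is proved.

\smallskip
Finally, $\sum_MM(t_{M-1}-t_M)\leq2\sum_Mt_M\lesssim N\eps$. Summing the claim over $M$ gives $\E W_1\leq\E W_N+O(N\eps)$. Together with \eqref{e:start}, \eqref{e:W1} and \eqref{e:WN}, this proves the theorem.
\hfill$\square$

\begin{corollary}\label{c:Z}
Uniformly for $0<\beta\leq k$, we have
$$0\leq\frac{\log N!}{kN}-\frac1{\beta N}\log\int e^{\beta H}d\mu^{\otimes N}\lesssim\eps.$$
\end{corollary}

\proof
The quantity $\beta^{-1}\log\int e^{\beta H}d\mu^{\otimes N}$ increases with $\beta$. It is at least $\int H\,d\mu^{\otimes N}$, and it equals $k^{-1}\log N!$ for $\beta=k$.
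\endproof

\subsection{Zero divisors of antisymmetric functions}\label{s:local}

This subsection is local. Let $B$ be the ball of centre $0$ and radius $R$ in $\C^n$, let $\lambda$ be the Lebesgue measure normalized by $\lambda(B)=1$, and put $\Delta_0:=\sum\partial_a\partial_{\bar a}$. Measures on $B$ are identified with generalized functions by means of $\lambda$. For a measure $m$ on $B$, define
$$\Lambda(m):=\int_B(R^2-|z|^2)\,m\,d\lambda.$$
For the constant function $1$, this gives $\Lambda(1)=R^2/(n+1)$. If $m\geq0$, let $S_A[m]$ be the largest $A$-Lipschitz function $S$ on $B$ with $0\leq S\leq A$ and $S\leq m$. Its values are upper semicontinuous, hence measurable, functions of $m$.

Let $d(q)$ be the least possible sum of the degrees of $q$ distinct monomials in $n$ variables, with $d(0)=0$. We extend $d$ to $[0,\infty)$ by linear interpolation. It is convex and non-decreasing. Counting monomials gives
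\begin{equation}\label{e:dq}
d(q)\sim\frac n{n+1}\,q\,(n!\,q)^{1/n}\quad\text{as }q\to\infty.
\end{equation}
An antisymmetric holomorphic function on $B^q$ vanishes to order at least $d(q)$ at each point $(a,\dots,a)$. Indeed, each monomial in its Taylor series involves $q$ distinct multi-indices. This observation is familiar from interpolation determinants in transcendence theory \cite{La}.

\begin{proposition}\label{p:local}
Let $q\geq1$ be an integer and let $M_0,\delta>0$. There are $A,\eta>0$ with the following property. Let $0<\gamma\leq\eta$, let $f$ be an antisymmetric holomorphic function on $B^q$, and put
$$\Theta:=|f|^{2\gamma},\qquad m:=\frac1\gamma\Delta_0\int_{B^{q-1}}\Theta(\cdot,z')\,d\lambda^{\otimes(q-1)}(z').$$
If $\|\Theta-1\|_{L^1(\lambda^{\otimes q})}\leq\eta$ and $\int_Bm\,d\lambda\leq M_0$, then $\Lambda(S_A[m])\geq d(q)/q-\delta$.
\end{proposition}

\proof
As $d(1)=0$, we may assume $q\geq2$. Suppose that the statement fails. Then there are $\gamma_l\to0$, $A_l\to\infty$ and $f_l$ such that $\Theta_l\to1$ in $L^1$, $\int m_l\,d\lambda\leq M_0$ and $\Lambda(S_{A_l}[m_l])<d(q)/q-\delta$. Fix a small $\theta>0$ and radii $R'<R''<R$ close to $R$. Let $B'$ and $B''$ be the corresponding balls, and put $\Omega:=(B'')^q$. We write $(z_1,\dots,z_q)=(z_1,z')$ for a point of $B^q$, and $\Delta_i$ for the operator $\Delta_0$ in the variable $z_i$. If $F\not\equiv0$ is holomorphic on $\Omega$, let $m(F)$ be the direct image under the first projection of the positive measure $(\Delta_1\log|F|^2)\lambda^{\otimes q}$, restricted to $(B')^q$. It depends only on the divisor of $F$.

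\smallskip\noindent{\it Step 1: convergence of the level sets.}
Let $\pi_l$ be the measure with density $\pi^{-1}\gamma_l|c|^{2\gamma_l-2}$ on the disc $E_l:=\{c\in\C:|c|^{2\gamma_l}\leq1-\theta\}$. Its mass is $1-\theta$. The function
$$t\mapsto\gamma_l^{-1}|t|^{2\gamma_l}-\int\log|t-c|^2d\pi_l(c)$$
is subharmonic on $\C$. Composing it with $f_l$, we obtain
\begin{equation}\label{e:level}
\gamma_l^{-1}\ddc\Theta_l\geq\int\ddc\log|f_l-c|^2\,d\pi_l(c),\qquad m_l\geq\int m(f_l-c)\,d\pi_l(c).
\end{equation}
Since $\Theta_l$ is symmetric, the trace of $\gamma_l^{-1}\ddc\Theta_l$ has mass at most $qM_0$. So we can choose $c_l\in E_l$ such that the divisors of the $f_l-c_l$ have bounded mass in $B^q$. On the convex set $\Omega\Subset B^q$, these divisors have potentials which are bounded in $L^1$. Such a potential has the form $\log|(f_l-c_l)e^{-g_l}|^2$ with $g_l$ holomorphic. After extracting a subsequence,
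$$(f_l-c_l)e^{-g_l}\to F\not\equiv0\quad\text{locally uniformly on }\Omega.$$

The p.s.h.\ functions $\Theta_l$ are locally uniformly bounded. On the set where $|\Theta_l-1|<\theta/2$, the ratio $c_l/f_l$ tends to $0$ uniformly. So the p.s.h.\ functions $\gamma_l\log|f_l-c_l|^2$ are locally uniformly bounded above and tend to $0$ in measure. Hence they tend to $0$ in $L^1_{loc}$. The same is true of $\gamma_l\log|(f_l-c_l)e^{-g_l}|^2$. Therefore the pluriharmonic functions $\gamma_l\Re g_l$ tend to $0$ locally uniformly. On a given compact set, we thus have $|ce^{-g_l}|^{2\gamma_l}\leq1-\theta/2$ for $l$ large and all $c\in E_l$. It follows that
\begin{equation}\label{e:allc}
(f_l-c)e^{-g_l}\to F\quad\text{locally uniformly on }\Omega,\text{ uniformly in }c\in E_l.
\end{equation}

\smallskip\noindent{\it Step 2: mass of the moving part.}
Take $c=0$ in \eqref{e:allc}. We see that the divisor of $F$ is symmetric, and that $F$ vanishes to order at least $d(q)$ at every point $(a,\dots,a)$. Write
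$$F=F_0(z_1)\cdots F_0(z_q)\,F_1,$$
where the divisor of $F_1$ is symmetric and has no component pulled back from one of the $q$ factors. The order of $F_1$ at $(a,\dots,a)$ is at least $d(q)$ when $F_0(a)\neq0$. By continuity, this also holds for $a=0$.

So for almost every $z\in(B')^q$, the function $t\mapsto F_1(tz)$ has at least $d(q)$ zeros in the unit disc. The argument principle and the invariance of $\lambda^{\otimes q}$ under the circle action give
$$\sum_{i=1}^q\int_{(B')^q}z_i\cdot\partial_{z_i}\log|F_1|^2\,d\lambda^{\otimes q}\geq\lambda(B')^qd(q).$$
By integration by parts, the $i$-th term equals $\int_{(B')^q}(R'^2-|z_i|^2)\Delta_i\log|F_1|^2d\lambda^{\otimes q}$. By symmetry, it does not depend on $i$. Hence
\begin{equation}\label{e:moving}
\Lambda(m(F_1))\geq\lambda(B')^q\,d(q)/q.
\end{equation}

\smallskip\noindent{\it Step 3: a stable continuous minorant.}
Let $Z$ be the zero set of $F$. Let $Z'$ be the set of regular points of $Z$ in $(B')^q\cap\{F_1=0\}$ at which $Z$ is transverse to at least one coordinate direction of $z'$. No component of $\{F_1=0\}$ is pulled back from the first factor. So $Z'$ has full measure in $(B')^q$ for $\Delta_1\log|F_1|^2$.

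Near a point of $Z'$, let $t$ be such a transverse coordinate and let $y$ denote all the other coordinates, among them those of $z_1$. Choose a small box $Y\times\mathbb D\Subset(B')^q$, with $\mathbb D$ a disc, in which $Z$ is a graph over $Y$ and such that $Z$ avoids $\overline Y\times\partial\mathbb D$. Let $r$ be the multiplicity of $F$ along this graph. A holomorphic function $\widetilde F$ close to $F$ has exactly $r$ zeros $t_1(y),\dots,t_r(y)$ in $\{y\}\times\mathbb D$. For $a\in\mathbb D$, the area integral of $\log|t-a|^2$ over $\mathbb D$ is $\pi|a|^2$ plus a harmonic function of $a$. Therefore
\begin{equation}\label{e:roots}
\int_{\mathbb D}\Delta_1\log|\widetilde F|^2\,d\mathrm{Leb}(t)=\pi\Delta_1\sum_i|t_i|^2\geq\frac\pi r\Big|\partial_{z_1}\sum_it_i\Big|^2 .
\end{equation}
The inequality holds because $r\sum|t_i|^2-|\sum t_i|^2=\sum_{i<j}|t_i-t_j|^2$ is p.s.h. It is an equality for $\widetilde F=F$. The function $\sum t_i$ is holomorphic and depends continuously on $\widetilde F$. So the right side of \eqref{e:roots} converges locally uniformly as $\widetilde F\to F$.

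Using a partition of unity, choose finitely many continuous functions $\chi_\alpha\geq0$ on $Z'$, each with compact support in one of these graphs, such that $\sum\chi_\alpha\leq1-\theta$. We also require that inserting the factor $\sum\chi_\alpha$ in the integral defining $\Lambda(m(F_1))$ keeps a proportion at least $1-2\theta$ of this integral. Extend $\chi_\alpha$ to its box as a function of $y$, and by zero outside the box. These extensions are continuous near $Z$. So $\sum\chi_\alpha\leq1$ on the zero set of $\widetilde F$ when $\widetilde F$ is close enough to $F$.

Multiply \eqref{e:roots} by $\chi_\alpha$, integrate in the coordinates of $y$ other than those of $z_1$, and sum over $\alpha$. We obtain a continuous function $S_{\widetilde F}\geq0$, with compact support in $B$, such that
$$m(\widetilde F)\geq S_{\widetilde F},\qquad S_{\widetilde F}\to S_F\text{ uniformly as }\widetilde F\to F,\qquad\Lambda(S_F)\geq(1-2\theta)\Lambda(m(F_1)).$$

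By \eqref{e:level} and \eqref{e:allc}, we have $m_l\geq(1-\theta)(S_F-\theta)_+$ for $l$ large. There is a Lipschitz function lying between $(S_F-2\theta)_+$ and $(S_F-\theta)_+$. Since $A_l\to\infty$, we deduce from \eqref{e:moving} that for $l$ large
$$\Lambda(S_{A_l}[m_l])\geq(1-\theta)\Big[(1-2\theta)\lambda(B')^q\frac{d(q)}q-2\theta\Lambda(1)\Big].$$
This is a contradiction if $\theta$ was chosen small enough and $R'$ close enough to $R$.
\endproof

\section{Convergence of the explicit metrics}\label{s:conv}

In this section $\beta$ belongs to a bounded interval $(0,\beta_0]$ and is allowed to depend on $k$. We put $\gamma:=\beta/k$. The case $\beta=0$ will follow by passing to the limit.

\subsection{Free energy and correlation functions}

Consider smooth probability measures $\nu$ with $\mu/2\leq\nu\leq2\mu$. Define
$$Z(\nu):=\int e^{\beta H}d\nu^{\otimes N},\qquad\Phi(\nu):=\frac{\log Z(\nu)}{\beta N},\qquad\rho(x):=\frac1{Z(\nu)}\int e^{\beta H(x,\cdot)}d\nu^{\otimes(N-1)}.$$
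The function $\rho_2(x,x')$ is defined like $\rho$, by integrating $N-2$ variables. We also set
$$w:=\frac{\rho-1}\beta\qquad\text{and}\qquad T:=\rho\,\omega+\ddc w.$$

For the probability measure $e^{\beta H}\nu^{\otimes N}/Z(\nu)$, the conditional density of one point given the others has the form $e^{\beta v}/\int e^{\beta v}d\nu$, where $v$ is $\omega$-p.s.h.\ and $\sup v=0$. By (F1) and Jensen's inequality, these densities are uniformly bounded. The function $\rho$ is an average of them. Hence $\rho\lesssim1$, the function $\beta^{-1}\log\rho$ is $\omega$-p.s.h., and $T\geq0$. Taking the trace of $T$, and using $\int w\,d\nu=0$ with the Poincar\'e inequality, we get
\begin{equation}\label{e:basic}
\|T\|_1+\|\ddc w\|_1\lesssim1\qquad\text{and}\qquad\|w\|_1\lesssim\|\nabla w\|_1\lesssim1.
\end{equation}

Since $Z$ is a polynomial in $\nu$, we can differentiate $\Phi$ in the direction of any complex measure:
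$$\Phi'(\sigma)=\frac1\beta\int\rho\,d\sigma,\qquad\Phi''(\sigma,\sigma')=\frac{N-1}\beta\iint\rho_2\,d\sigma\,d\sigma'-\frac N\beta\int\rho\,d\sigma\int\rho\,d\sigma'.$$
If $\sigma(X)=0$, then $\Phi'(\sigma)=\int w\,d\sigma$, and $\Phi''(\sigma,\overline\sigma)\leq0$ by Lemma \ref{l:concave}\,a).

Let $a=(\xi,h)$ be a pair made of a smooth $(1,0)$-vector field and a smooth complex function. Define the measure $\sigma_a$ by $\int v\,d\sigma_a=\int(\xi v+\beta hv)\,d\nu$. For two such pairs, put
$$\mB(a,a'):=\int\Big[T(\xi,\xi')+\beta\,\overline{h'}\,\xi w+\beta h\,\overline{\xi'}w+\beta h\overline{h'}\rho\Big]d\nu+\Phi''(\sigma_a,\overline{\sigma_{a'}}).$$

\begin{lemma}\label{l:B}
The Hermitian form $\mB$ is positive semidefinite.
\end{lemma}

\proof
Put $U:=e^{\beta H}$, $\Xi:=(\xi(x_1),\dots,\xi(x_N))$ and $\mathbf h:=\beta\sum_ih(x_i)-c$, where $c:=N\int\rho\,d\sigma_a$. We have, in the sense of distributions,
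$$(\ddc U+\beta U\omega)(\Xi,\Xi)+2\Re(\overline{\mathbf h}\,\Xi U)+|\mathbf h|^2U\geq0.$$
Indeed, for a smooth $\omega$-p.s.h.\ function $H$ the left side equals
$$U\big[\beta(\omega+\ddc H)(\Xi,\Xi)+|\beta\,\Xi H+\mathbf h|^2\big],$$
and the general case follows by local regularization.

Integrate against $\nu^{\otimes N}/Z(\nu)$ and expand as a sum over pairs $(i,j)$ of variables. Each of the $N$ terms with $i=j$ gives $\beta$ times the integral in the definition of $\mB(a,a)$. Each of the $N(N-1)$ terms with $i\neq j$ gives $\iint\rho_2\,d\sigma_a\,d\overline{\sigma_a}$. The terms containing $c$ add up to $-|c|^2$. The total is $\beta N\mB(a,a)$.
\endproof

For $a=(\eta,0)$ we have $\sigma_a(X)=0$. So the lemma and \eqref{e:basic} give
\begin{equation}\label{e:eta}
0\leq\mB(a,a)\lesssim\|\eta\|_\infty^2\qquad\text{and}\qquad0\leq-\Phi''(\sigma_a,\overline{\sigma_a})\lesssim\|\eta\|_\infty^2 .
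\end{equation}

Let $V$ be a smooth real vector field and put $\sigma:=-(\dive V)\mu$. Consider the path $\nu_s=g_s\mu:=\mu+s\sigma$, for those $s$ with $1/2\leq g_s\leq2$. We mark the objects attached to $\nu_s$ with an index $s$, and denote derivatives in $s$ by a dot. The measure $\sigma$ is the real part of $\sigma_{(\eta,0)}$, where $\Re\eta=V/g_s$. So \eqref{e:eta} implies
\begin{equation}\label{e:semi}
0\leq-\Phi_s''(\sigma,\sigma)\lesssim\|V\|_\infty^2.
\end{equation}
For any $\eta$, differentiating the identity $\Phi_s'(\overline{\sigma'})=\int w_s\,d\overline{\sigma'}$, with $\sigma'$ fixed of mass zero, gives
\begin{equation}\label{e:dot}
\Phi_s''\big(\sigma,\overline{\sigma_{(\eta,0)}}\big)=\int\overline\eta\,\dot w_s\,d\nu_s.
\end{equation}
By the Cauchy--Schwarz inequality for $-\Phi_s''$, this is $O(\|V\|_\infty\|\eta\|_\infty)$. Integrating in $s$, we obtain
\begin{equation}\label{e:lip}
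\|\nabla(w_s-w_0)\|_1\lesssim|s|\,\|V\|_\infty.
\end{equation}

From now on, $\rho$ and $w$ without an index are attached to $\nu=\mu$. The next proof bounds a derivative by comparison with a majorant. It is a variant of the variational argument of \cite{BBW}, in the quantitative form given in \cite{DMN}.

\begin{lemma}\label{l:grad}
We have $\|w\|_1+\|\nabla w\|_1\lesssim\sqrt\eps$.
\end{lemma}

\proof
If $\nu\leq2\mu$ is a probability measure, Jensen's inequality gives $Z(\nu)\leq(2^NN!)^\gamma$. By Corollary \ref{c:Z}, $\Phi(\nu)\leq\Phi(\mu)+O(\eps)$.

Let $V$ be a smooth real vector field with $\|V\|_\infty\leq1$. Applying the heat flow of the Hodge Laplacian to $V$, seen as a $1$-form, we get a field $V'$ with $\dive V'=P_\eps\dive V$. The Bochner formula and the maximum principle give $\|V'\|_\infty\lesssim1$, and (F2) gives $\|\dive V'\|_\infty\lesssim\eps^{-1/2}$. So the path attached to $V'$ is defined for $|s|\leq c\sqrt\eps$, with $c>0$ a small constant. By \eqref{e:semi},
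$$s\int V'w\,d\mu\leq\Phi(\nu_s)-\Phi(\mu)+O(s^2)\lesssim\eps.$$
Taking $s=\pm c\sqrt\eps$ shows that $\int V(P_\eps w)\,d\mu=\int V'w\,d\mu=O(\sqrt\eps)$. Thus $\|\nabla P_\eps w\|_1\lesssim\sqrt\eps$. By (F2) and \eqref{e:basic}, we also have
$$\|\nabla(w-P_\eps w)\|_1\leq\int_0^\eps\|\nabla P_\tau\Delta w\|_1\,d\tau\lesssim\sqrt\eps.$$
The bound for $\|w\|_1$ follows from \eqref{e:basic}.
\endproof

\subsection{Estimates at the distance between neighbouring points}

For $F\in L^1(X)$ and $0<r<1/2$, define the seminorm
$$[F]_r:=r^{-2n-1}\iint_{\dist(x,y)<r}|F(x)-F(y)|\,d\mu(x)\,d\mu(y).$$
If $\chi$ is bounded in $\mathcal C^1$, then
\begin{equation}\label{e:semin}
[F]_r\lesssim r^{-1}\|F\|_1,\qquad[\chi F]_r\lesssim[F]_r+\|F\|_1,\qquad[F]_r\lesssim|\log r|\,\|\db F\|_1.
\end{equation}
The first two bounds are clear. For the third, Green's formula writes $F-\int F\,d\mu$ as the integral of $\db F$ against a kernel which is $O(\dist^{1-2n})$ and whose gradient is $O(\dist^{-2n})$. One uses the first estimate within distance $2r$ of the pole and the second one elsewhere.

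The following proposition shows that the Hessian of $w$ does not oscillate at the scale $k^{-1/2}$.

\begin{proposition}\label{p:osc}
Let $V$ be a smooth real vector field and let $R>0$. For $r:=R/\sqrt k$, we have $[Vw]_r\to0$ as $k\to\infty$.
\end{proposition}

\proof
The fields $V_u:=\Im\nabla u$, for finitely many smooth real functions $u$ with $\int u\,d\mu=0$, span the tangent space at every point. By \eqref{e:semin} and Lemma \ref{l:grad}, we may assume that $V=V_u$. Put
$$\sigma:=(\Delta u-\beta u)\mu,\qquad\nu_s=g_s\mu:=\mu+s\sigma,\qquad I:=\int(|\nabla u|^2+\beta u^2)\,d\mu=-\int u\,d\sigma.$$
The density of $\sigma$ is the divergence of a bounded smooth field. So \eqref{e:basic}, \eqref{e:lip} and Lemma \ref{l:grad} give, for small $s$,
\begin{equation}\label{e:ws}
\|w_s\|_1+\|\nabla w_s\|_1\lesssim\sqrt\eps+|s|.
\end{equation}

\smallskip\noindent{\bf Claim.} The function $e(s):=\Phi(\nu_s)-\Phi(\mu)+Is^2/2$ satisfies $e(s)\leq O(\eps+|s|^3)$.

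\smallskip
Let $c_s:=\int e^{\beta su}d\nu_s$. A Taylor expansion gives
$$\frac1\beta\log c_s=-Is^2+\frac{\beta s^2}2\int u^2d\mu+O(|s|^3).$$
Let $\Gamma(s)$ be the Gram matrix of our basis in $L^2(e^{-ksu}\mu)$. By (F3),
$$\frac1{kN}\log\det\Gamma(s)=-\int_0^s\Big(\int u\,d\mu_{k,\tau}\Big)d\tau=\frac{s^2}2\int|\nabla u|^2d\mu+O(|s|^3+1/k).$$
The probability measure $\widetilde\nu:=e^{\beta su}\nu_s/c_s$ is at most $2\mu$. By Jensen's inequality,
$$Z(\nu_s)=c_s^N\int\Big(\|D\|^2e^{-ks\sum u(x_i)}\Big)^\gamma d\widetilde\nu^{\otimes N}\leq c_s^N\big(2^NN!\det\Gamma(s)\big)^\gamma.$$
Take logarithms, divide by $\beta N$ and subtract $\Phi(\mu)$. The claim follows from Corollary \ref{c:Z}.

\smallskip
Consider the pair $a_s=(\xi,h):=-(\nabla u,u)/g_s$. With respect to $\nu_s$, we have $\sigma_{a_s}=\sigma$. Put $b(s):=\mB_s(a_s,a_s)\geq0$. After an integration by parts, \eqref{e:ws} shows that the integral in the definition of $b(s)$ is $I+O(\sqrt\eps+|s|)$. Thus
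$$b(s)=e''(s)+O(\sqrt\eps+|s|).$$
Let $\delta:=\eps^{1/3}$. Since $e(0)=0$, the claim gives
$$\int_{-\delta}^\delta(\delta-|s|)\,b(s)\,ds=e(\delta)+e(-\delta)+O(\delta^3)\lesssim\eps.$$
Hence $\int_0^{\delta/2}b(s)\,ds\lesssim\eps^{2/3}$. We can therefore fix $s\in[0,\eps^{5/9}]$ such that $b(s)\lesssim\eps^{1/9}$.

By the Cauchy--Schwarz inequality for $\mB_s$, together with \eqref{e:eta} and \eqref{e:dot}, every smooth $\eta$ satisfies
$$\Big|\int\big[T_s(\xi,\eta)+\beta h\,\overline\eta w_s+\overline\eta\dot w_s\big]d\nu_s\Big|=\big|\mB_s(a_s,(\eta,0))\big|\lesssim\eps^{1/18}\|\eta\|_\infty.$$
In holomorphic coordinates,
$$T_s(\xi,\eta)=-\frac{\rho_s}{g_s}\,\overline\eta u+\overline\eta(\xi w_s)-\sum_a(\overline\eta\xi^a)\,\partial_aw_s.$$
By \eqref{e:ws}, both $\|\rho_s/g_s-1\|_1$ and $\|\nabla w_s\|_1$ are $O(\sqrt\eps)$. Taking the supremum over $\eta$, we get
$$\big\|\db(\xi w_s+\dot w_s-u)\big\|_1\lesssim\eps^{1/18}.$$

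Now we use that $\dot w_s-u$ is real. The imaginary part of $\xi w_s+\dot w_s-u$ is $-V_uw_s/g_s$, and taking the imaginary part does not increase $[\,\cdot\,]_r$. So \eqref{e:semin} gives $[V_uw_s]_r\lesssim\eps^{1/18}\log k$. On the other hand, \eqref{e:lip} and \eqref{e:semin} give $[V_u(w_s-w)]_r\lesssim\eps^{5/9}k^{1/2}$. Both bounds tend to $0$.
\endproof

We now pass to rescaled coordinates. Fix $R>0$ and use the notation of Subsection \ref{s:local}. Constants may depend on $R$. For $p\in X$, choose holomorphic coordinates centred at $p$ and a frame of $L$ whose weight is $|z|^2+O(|z|^3)$. We can do this measurably in $p$, with uniform bounds on all derivatives. Let $\kappa_p(z)$ be the point with coordinates $z/\sqrt k$, and let $\phi_p(z)$ be the weight of $L^k$ at this point. Uniformly in $p$, we have $\phi_p\to|z|^2$ in $\mathcal C^2(\overline B)$. Since $N\sim\frac{k^n}{(2\pi)^nn!}\int\omega^n$, we also have
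$$\kappa_p^*(N\mu)=(1+o(1))\,q_0\lambda\quad\text{on }B,\qquad\text{where }q_0:=R^{2n}/n!.$$
Moreover, $\sqrt k\dist(p,\kappa_p(z))$ is a fixed multiple of $|z|$, up to $o(1)$. So if $\chi$ is continuous and radial on $\overline B$, and $F$ is a measure on $X$ seen as a generalized function, Fubini's theorem gives
\begin{equation}\label{e:fubini}
\int_X\Big(\int_B\chi\cdot(F\circ\kappa_p)\,d\lambda\Big)d\mu(p)=\int_B\chi\,d\lambda\int_XF\,d\mu+o(\|F\|_1).
\end{equation}
We will study the positive measures
$$m_p:=\frac1\gamma\Delta_0\big(e^{\gamma\phi_p}\rho\circ\kappa_p\big)\quad\text{on }B.$$

\begin{lemma}\label{l:weak}
As $k\to\infty$, the following properties hold.
\begin{enumerate}
\item[a)] $\int_X\int_B|m_p-n-(\Delta w)\circ\kappa_p|\,d\lambda\,d\mu(p)\to0$. In particular, the mean mass of $m_p$ is bounded and $\int_X\Lambda(m_p-n)\,d\mu(p)\to0$.
\item[b)] For every smooth $\chi$ with compact support in $B$, $\int_X\big|\int_B\chi\,(m_p-n)\,d\lambda\big|\,d\mu(p)\to0$.
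\end{enumerate}
\end{lemma}

\proof
With $\widehat\rho:=\rho\circ\kappa_p$, we have
$$m_p=e^{\gamma\phi_p}\Big[k\Delta_0(w\circ\kappa_p)+\widehat\rho\,\Delta_0\phi_p+2\Re\sum_a\partial_a\phi_p\,\partial_{\bar a}\widehat\rho+\gamma\widehat\rho\,|\partial\phi_p|^2\Big].$$
We average over $p$ using \eqref{e:fubini}. By Lemma \ref{l:grad}, the second term in the bracket tends to $n$ and the last two tend to $0$, in the mean $L^1$ norm. The first term differs from $(\Delta w)\circ\kappa_p$ by $O(k^{-1/2})|\ddc w|\circ\kappa_p$. Since $\|\ddc w\|_1\lesssim1$ and $\int\Delta w\,d\mu=0$, assertion a) follows.

In b), we may replace $m_p-n$ by $k\Delta_0(w\circ\kappa_p)$. If $\partial_a$ denotes the coordinate fields before rescaling, then
$$\int_B\chi\,k\Delta_0(w\circ\kappa_p)\,d\lambda=-\sqrt k\sum_a\int_B\frac{\partial\chi}{\partial\bar z_a}\,(\partial_aw)\circ\kappa_p\,d\lambda.$$
Fix finitely many smooth real fields $V_i$ which span every tangent space. On $\kappa_p(B)$, the field $\partial_a$ is a combination of the $V_i$ with bounded constant coefficients, up to an error $O(k^{-1/2})$. This error contributes $O(\|\nabla w\|_1)$ on average. Since $\partial\chi/\partial\bar z_a$ has integral zero, we may subtract the constant $(V_iw)(p)$ from $(V_iw)\circ\kappa_p$. So the quantity in b) is at most $O\big(\sum_i[V_iw]_r\big)+o(1)$, where $r$ is a constant times $k^{-1/2}$. It tends to $0$ by Proposition \ref{p:osc}.
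\endproof

This lemma still allows $m_p$ to concentrate at smaller scales. The next one limits such concentration.

\begin{lemma}\label{l:minor}
For every $\delta>0$ there is $A'>0$ such that, for $k$ large, there are $A'$-Lipschitz functions $S_p$ on $B$, measurable in $p$, with $0\leq S_p\leq A'$, $S_p\leq m_p$ and
$$\int_X\Lambda(S_p)\,d\mu(p)\geq\frac{d(q_0)}{q_0}-\delta.$$
\end{lemma}

\proof
Let $x$ have law $e^{\beta H}\mu^{\otimes N}/Z(\mu)$, and let $p$ be independent of $x$ with law $\mu$. Let $q$ be the number of indices $i$ with $x_i\in\kappa_p(B)$. For a given point of $X$, the probability that it lies in $\kappa_p(B)$ is $(q_0+o(1))/N$. So $\E q\to q_0$. The conditional density of one point given the others is bounded, so $\E q^2\lesssim1$. For the same reason, (F1) gives $\E|\nabla_{x_i}H|\lesssim1$.

Condition on $p$, on the set of these $q$ indices, and on the points outside $\kappa_p(B)$. If $q\geq1$, the rescaled coordinates of the $q$ points inside have the law
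$$\Theta(z)\prod_{i=1}^q\tau_p(z_i)\,\lambda^{\otimes q},\qquad\text{where}\quad\tau_p:=e^{-\gamma\phi_p}\frac{\kappa_p^*(N\mu)}{q_0\lambda}=1+o(1).$$
Here $\Theta=|f|^{2\gamma}$, and $f$ is a constant multiple of $D$ written in our frame, with the outside points fixed. It is holomorphic and antisymmetric. The mean of $\sum\delta_{x_i}$ is $N\rho\mu$. Computing this mean on $\kappa_p(B)$ by conditioning, we find
$$e^{\gamma\phi_p}\rho\circ\kappa_p=\E\Big[\frac q{q_0}\int_{B^{q-1}}\Theta(\cdot,z')\prod_{i=2}^q\tau_p(z_i)\,d\lambda^{\otimes(q-1)}(z')\ \Big|\ p\Big].$$
Let $m$ be the measure attached to $\Theta$ in Proposition \ref{p:local}. Apply $\gamma^{-1}\Delta_0$ and recall that $\Theta$ is p.s.h. For any fixed $q_1$, we obtain
\begin{equation}\label{e:mix}
m_p\geq(1-o(1))\,\E\Big[\frac q{q_0}\,m\,\ind_{1\leq q\leq q_1}\ \Big|\ p\Big].
\end{equation}

We check the two hypotheses of Proposition \ref{p:local}. By \eqref{e:mix} and Lemma \ref{l:weak}\,a), we have $\E\big[\ind_{1\leq q\leq q_1}\int m\,d\lambda\big]\lesssim1$. Next, for $1\leq q\leq q_1$ we have $\int\Theta\,d\lambda^{\otimes q}=1+o(1)$. The Poincar\'e inequality on $B^q$ gives
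$$\|\Theta-1\|_{L^1}\lesssim o(1)+\sum_{i=1}^q\int|\nabla_{z_i}\log\Theta|\,\Theta\,d\lambda^{\otimes q}.$$
Up to a constant, $\log\Theta$ is $\beta H+\gamma\sum\phi_p(z_i)$. Taking expectations, we get
$$\E\big[\ind_{1\leq q\leq q_1}\|\Theta-1\|_{L^1}\big]\lesssim o(1)+k^{-1/2}\sum_{i=1}^N\E\big[\ind_{x_i\in\kappa_p(B)}|\nabla_{x_i}H|\big]\lesssim o(1)+k^{-1/2}.$$

Let $\delta'>0$ be small. Choose $q_1$ large, and then $M_0$ large. Let $A,\eta$ be given by Proposition \ref{p:local} for $M_0$, $\delta'$ and all $q\leq q_1$. Consider the event
$$\mG:=\Big\{1\leq q\leq q_1,\ \int m\,d\lambda\leq M_0,\ \|\Theta-1\|_{L^1}\leq\eta\Big\}.$$
By Markov's inequality, the event $\{q\geq1\}\setminus\mG$ has small probability for $k$ large. Since $\E q^2\lesssim1$, our choices can be made so that $\E[q\ind_\mG]\geq q_0-\delta'$ for $k$ large. Define
$$S_p:=(1-\delta')\,\E\Big[\frac q{q_0}S_A[m]\,\ind_\mG\ \Big|\ p\Big].$$
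By \eqref{e:mix}, $S_p\leq m_p$. The required bounds on $S_p$ hold with $A':=Aq_1/q_0$. Finally, Proposition \ref{p:local} and the convexity of $d$ give
$$\int_X\Lambda(S_p)\,d\mu(p)\geq\frac{1-\delta'}{q_0}\E\big[d(q\ind_\mG)-\delta'q\big]\geq\frac{1-\delta'}{q_0}\big[d(q_0-\delta')-\delta'(q_0+1)\big].$$
It remains to take $\delta'$ small enough.
\endproof

\subsection{Proofs of the theorems and final remarks}

\begin{proposition}\label{p:lap}
We have $\|\Delta w\|_1\to0$ as $k\to\infty$.
\end{proposition}

\proof
Fix $R$ and $\delta$, and take $S_p$ as in Lemma \ref{l:minor}. Let $\chi_r$ be a smoothing kernel supported in the ball of radius $r$. For $|z|<R-r$, we have
$$S_p(z)\leq(m_p*\chi_r)(z)+A'r.$$
By Lemma \ref{l:weak}\,b), $(m_p*\chi_r)(z)\to n$ in $L^1(d\mu(p))$ for each such $z$. By Lemma \ref{l:weak}\,a), these $L^1$ norms are bounded uniformly in $z$. On the rest of $B$, we use $S_p\leq A'$. Letting $k\to\infty$ and then $r\to0$, we obtain
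$$\int_X\Lambda\big((S_p-n)_+\big)\,d\mu(p)\to0.$$
Since $S_p\leq m_p$, we have
$$|m_p-n|=(m_p-n)+2(n-m_p)_+\leq(m_p-n)+2(n-S_p)+2(S_p-n)_+ .$$
Apply $\Lambda$ and integrate in $p$. By Lemma \ref{l:weak}\,a) and \eqref{e:fubini}, the left side gives $\Lambda(1)\|\Delta w\|_1+o(1)$. The right side gives at most $2\big(n\Lambda(1)-d(q_0)/q_0+\delta\big)+o(1)$. As $\delta$ is arbitrary,
$$\limsup_{k\to\infty}\|\Delta w\|_1\leq2\Big(n-\frac{(n+1)\,d(q_0)}{R^2q_0}\Big).$$
Recall that $R^2=(n!\,q_0)^{1/n}$. By \eqref{e:dq}, the right side tends to $0$ as $R\to\infty$.
\endproof

\noindent{\bf End of the proof of Theorem \ref{t:main}.}
We first stay in the setting of this section. The function $\rho$ is continuous, and it is positive because $L^k$ has no base point. So $\psi:=\beta^{-1}\log\rho$ is a continuous $\omega$-p.s.h.\ function, and
$$\partial w=\rho\,\partial\psi,\qquad\ddc w=\rho\big(\ddc\psi+\beta\sqrt{-1}\,\partial\psi\wedge\db\psi\big).$$
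The weak type $(1,1)$ inequality of Calder\'on and Zygmund \cite{St} bounds the weak $L^1$ norm of the absolutely continuous part of $\ddc w$ by a constant times $\|\Delta w\|_1$. By Proposition \ref{p:lap}, this part tends to $0$ in measure. By Lemma \ref{l:grad}, $\rho\to1$ and $\nabla w\to0$ in measure. Hence the absolutely continuous part $\omega'$ of the positive current $\omega+\ddc\psi$ tends to $\omega$ in measure.

The traces of $\omega+\ddc\psi$ and $\omega$ have the same integral. By the lemmas of Fatou and Scheff\'e, the mass of the singular part tends to $0$ and the trace of $\omega'$ converges in $L^1$. The trace of a positive form controls all its coefficients. So $\omega'$ is uniformly integrable, and
\begin{equation}\label{e:final}
\|\ddc\psi\|_1\to0.
\end{equation}
Since $\beta$ was allowed to depend on $k$, this convergence is uniform for $\beta\in(0,\beta_0]$.

For fixed $k$, the function $\psi+\beta^{-1}\log Z(\mu)$ decreases, as $\beta\downarrow0$, to
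$$\psi_0(x):=\int H(x,\cdot)\,d\mu^{\otimes(N-1)}.$$
The function $\psi_0$ is bounded, because the $D(x,\cdot)$, read in unit frames at $x$, form a compact family of non-zero sections. Total variation is lower semicontinuous. So \eqref{e:final} also holds for $\psi_0$.

Let $\psi$ now be either of these functions. It is bounded, so $(\omega+\ddc\psi)^n$ is well defined and has the same mass as $\omega^n$. Local regularization and Fatou's lemma give $(\omega+\ddc\psi)^n\geq(\omega')^n$. As $(\omega')^n\to\omega^n$ in measure, the equality of masses implies
$$\|(\omega+\ddc\psi)^n-\omega^n\|_1\to0.$$

Finally, consider the data of Theorem \ref{t:main}. Endow $L$ with the metric $\|\cdot\|^2:=\|\cdot\|_0^2e^{-\varphi_\beta}$. By \eqref{e:MA}, we have $\omega=\omega_\beta$ and $\mu=e^{\beta\varphi_\beta}\mu_0$. A change of basis multiplies $D$ by a constant. Therefore $\varphi_{k,\beta}-\varphi_\beta$ equals $\psi$, or $\psi_0$ if $\beta=0$, up to an additive constant. The theorem follows.
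\hfill$\square$

\medskip\noindent{\bf End of the proof of Theorem \ref{t:speed}.}
With the same metric, $\mu=\mu_\beta$ and $\PP_{k,\beta}=U\mu^{\otimes N}$, where $U:=e^{\beta H}/Z(\mu)$. By Jensen's inequality and Corollary \ref{c:Z}, applied to $\beta$ and $2\beta$,
$$\int U\log U\,d\mu^{\otimes N}\leq\log\int e^{2\beta H}d\mu^{\otimes N}-2\log\int e^{\beta H}d\mu^{\otimes N}\lesssim N\eps.$$
Let $W(x)$ be the distance appearing in the theorem, and let $\overline W$ be its mean for $\mu^{\otimes N}$. As the real dimension of $X$ is larger than $2$, we have $\overline W\lesssim N^{-1/(2n)}$ by Dudley's theorem \cite{Du}. Changing one point changes $W$ by $O(1/N)$. The bounded differences inequality gives $\log\int e^{tN(W-\overline W)}d\mu^{\otimes N}\lesssim t^2N$. The variational formula for the entropy, with $t=\sqrt\eps$, then gives
$$\int W\,d\PP_{k,\beta}\leq\overline W+O(\sqrt\eps)\lesssim\sqrt\eps.$$
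For the lower bound, note that $N$ balls of radius $cN^{-1/(2n)}$ cover at most half of the mass of $\mu$ when $c$ is small.
\hfill$\square$

\begin{remark}\rm
We obtain no speed in Theorem \ref{t:main}, because Proposition \ref{p:local} is proved by compactness. We do not prove uniform or smooth convergence of the metrics either. That would require a version of Lemma \ref{l:weak} at every point $p$, instead of on average.
\end{remark}

\begin{remark}\rm
Fano manifolds correspond to $\beta=-1$ and are not covered. The sign of $\beta$ is used in Lemma \ref{l:concave}\,a), Proposition \ref{p:local} and Lemma \ref{l:B}.
\end{remark}

\end{document}
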